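\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{The price of dimension reduction in dating and detecting\\ structural breaks in functional data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Structural break analysis for functional data often starts by summarizing the curves with a method that ignores their order in time. This paper determines, up to constants, what such a step must cost, however the summary is chosen. If the break lies in a space of dimension $D$ and $b\le D$ nats are kept per curve, then the minimax error in dating the break is multiplied by $D/b$. No data-driven method, linear or nonlinear, improves on a random projection. For Gaussian errors with known covariance, the same loss holds up to a sharp spectral threshold, above which one score suffices. For polynomially decaying eigenvalues, there are breaks that the fully functional CUSUM estimator dates with bounded error, while every reduction of bounded size errs by a power of the sample size. The minimax detection boundary after reduction is also obtained, for every covariance operator and every $b$.
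\end{abstract}

\section{Introduction}

This paper is concerned with what is lost when a functional time series is summarized before it is examined for a break in the mean. The first procedures for such breaks used functional principal components analysis (fPCA) to replace each curve by a few scores; see Berkes et al.\ (2009), Aue et al.\ (2009) and Aston and Kirch (2012). Sharipov et al.\ (2016) and Aue, Rice and S\"onmez (2018) worked with whole curves instead, and Kirch et al.\ (2026) proposed a weighted compromise. Other summaries in use are random projections (Aston and Kirch, 2018; Xu and Rho, 2026) and similarity graphs (Chen and Zhang, 2015).

Aue, Rice and S\"onmez (2018) closed their paper with a general principle: unless the signal dominates, methods that avoid dimension reduction are likely to do better. Their evidence concerns fPCA, which can miss a break orthogonal to the leading components. This leaves open whether the fault lies with fPCA or with dimension reduction itself. A random direction is almost surely not orthogonal to the break, and projection pursuit, kernel methods or autoencoders might find better summaries still. Aston and Kirch (2018) asked whether data-driven projections can beat random ones. The known minimax bounds for break problems (Liu et al., 2021; Verzelen et al., 2023) range over all procedures, and so do not separate the two approaches.

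The aim here is to settle the matter for all unsupervised reductions at once. These share one feature: the summary is computed without using the time order. A reduction is therefore modeled as an arbitrary message about the shuffled sample, of $b$ nats per curve. The sender sees all the curves and has unlimited computing power. The receiver is told the time order. Three results are proved, each with matching upper and lower bounds.
\begin{enumerate}
\item If the error distribution is unspecified, as in Aue, Rice and S\"onmez (2018), then reduction multiplies the minimax dating error by $\max\{1,D/b\}$. Here $D$ is the dimension of the space that contains the break.
\item If the errors are Gaussian with known covariance, then the same factor applies below the spiked covariance threshold of Baik et al.\ (2005), and there is no loss in order above it.
\item For Gaussian errors with any covariance operator $C$, reduction changes the detection boundary from $\|C\|_{\HS}/n$ to $(\|C\|_{\HS}+\mathcal T_n(C)/\sqrt b)/n$, where $\mathcal T_n(C)$ is a truncated trace.
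\end{enumerate}

The closest earlier results are those of Acharya et al.\ (2020) and Szab\'o et al.\ (2023) on testing a Gaussian mean under communication constraints. There the observations are held by separate senders. That model excludes fPCA and every other summary learned from the whole sample, and it does not involve dating.

Several tools below are borrowed. Lemma \ref{lem:dv} is due to Russo and Zou (2016) and Xu and Raginsky (2017). Hiding a signal among decoy coordinates follows Shamir (2014). Lemma \ref{lem:two} adapts the use of common randomness in Hadar et al.\ (2019), and Lemma \ref{lem:ising} uses the decomposition of Bauerschmidt and Bodineau (2019). Brascamp--Lieb inequalities were applied to testing by Szab\'o et al.\ (2023), and posterior replicas to memory bounds for regression by OpenAI (2026).

Section \ref{sec:main} states the results. Section \ref{sec:imp} describes procedures that attain the bounds, and Section \ref{sec:con} concludes. All proofs are in the Appendix.

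\section{Main results}\label{sec:main}

The observations are elements of $L^2[0,1]$ that follow the model
\begin{equation}\label{model}
X_i=\mu+\delta\,1\{i>k^*\}+\varepsilon_i,\qquad i=1,\ldots,n,\qquad n/4\le k^*\le 3n/4,
\end{equation}
with independent, identically distributed (iid), centered errors. The lower bounds below automatically extend to larger classes, such as the weakly dependent errors of Aue, Rice and S\"onmez (2018). The fully functional estimator of that paper is
\begin{equation}\label{ff}
\hat k_n^*=\min\operatorname*{arg\,max}_{1\le j\le n}\|S_j\|,\qquad S_j=\sum_{i=1}^jX_i-\frac jn\sum_{i=1}^nX_i .
\end{equation}

Let $C\neq0$ be a trace class covariance operator with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and an orthonormal basis of eigenfunctions $e_1,e_2,\ldots$. Fix $\alpha\in(0,1/4]$. Unless stated otherwise, $c$, $K$ and the constants implied by $\asymp$ are positive and depend only on $\alpha$. They may change from line to line. $\KL$ denotes Kullback--Leibler divergence.

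\begin{definition}\label{def}
Let $b\ge1$ be an integer, and let $\Pi$ be a uniform random permutation independent of the data. A \emph{reduction of size $b$} draws a message $Y$ from a Markov kernel $\mathcal K(\cdot\,|\,X_{\Pi(1)},\ldots,X_{\Pi(n)})$ such that, for some probability measure $R$,
\begin{equation}\label{size}
\KL\big(\mathcal K(\cdot\,|\,x)\,\|\,R\big)\le nb\qquad\text{for all }x.
\end{equation}
Tests and estimators based on the reduction are arbitrary, possibly randomized, functions of $(Y,\Pi)$.
\end{definition}

Any message with at most $e^{nb}$ possible values satisfies \eqref{size}. Random seeds that are independent of the data can be appended at no cost. Some bound on precision is needed, because one exact real number can encode a whole curve. Examples are given in Section \ref{sec:fpca}.

\subsection{The price of reduction for break date estimators}

Let $J$ be a set of $D$ indices with $\lambda_j>0$, and let $V$ be the span of $(e_j\colon j\in J)$. Measure the size of a break $\delta\in V$ by
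\[
\Delta^2=\frac{k^*(n-k^*)}{n^2}\sum_{j\in J}\frac{\langle\delta,e_j\rangle^2}{\lambda_j}.
\]
Let $\mathcal P$ be the class of models \eqref{model} with $\delta\in V$, $\rho\le\Delta\le2\rho$, and error covariance at most $C$. Let $\mathcal G\subset\mathcal P$ consist of those with $N(0,C)$ errors.

For either class, let $m_b$ be the least $m$ for which some reduction of size $b$ and some estimator $\hat k$ based on it satisfy $P(|\hat k-k^*|>m)\le\alpha$ throughout the class. Let $m_\infty$ be the same quantity without reduction. Both the reduction and the estimator may depend on $C$, $V$ and $\rho$.

\begin{theorem}\label{th1}
There are $c,K>0$ such that, if $KD/n\le\rho^2\le c$, then
\[
m_\infty(\mathcal P)\asymp\frac1{\rho^2}\qquad\text{and}\qquad m_b(\mathcal P)\asymp\frac{\max\{1,D/b\}}{\rho^2}\quad\text{for every }b\ge1.
\]
\end{theorem}

The upper bound is attained by a random projection. The least favorable breaks in the proof have a single nonzero coordinate, so sparsity does not help an unsupervised method either.

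The proof of Theorem \ref{th1} uses errors whose distribution imitates the break. One might hope that the loss disappears when the error distribution is known exactly. The next result shows that this is so only for large breaks, and it locates the transition.

\begin{theorem}\label{th2}
Let $n,D\to\infty$ with $D=o(\sqrt n)$, $\rho\to0$ and $n\rho^2/D\to\infty$. Let $C$, $J$ and $b$ vary arbitrarily with $n$. Then $m_\infty(\mathcal G)\asymp\rho^{-2}$, and
\begin{enumerate}
\item[(a)] if $\limsup\rho^2\sqrt{n/D}<1$, then $m_b(\mathcal G)\asymp\max\{1,D/b\}\,\rho^{-2}$;
\item[(b)] if $\liminf\rho^2\sqrt{n/D}>1$, then $m_b(\mathcal G)\asymp\rho^{-2}$, even for $b=1$.
\end{enumerate}
The constants depend only on $\alpha$ and on the distance of the relevant limit from one.
\end{theorem}

Thus the dating error after reduction jumps by the factor $D/b$ as $\rho^2$ falls through $\sqrt{D/n}$, while the order of the error without reduction is unaffected.

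The loss is visible in a fixed functional model, and in comparison with the estimator \eqref{ff}, which knows nothing about $C$, $V$ or $\rho$.

\begin{cor}\label{cor}
Let $\lambda_j\asymp j^{-\nu}$ with $\nu>1$, and let $J=\{D+1,\ldots,2D\}$. The following hold for large $n$, with constants that may also depend on $C$.
\begin{enumerate}
\item[(a)] Let $D=\lfloor n^{1/(2\nu)}\rfloor$ and let $\rho$ be a small constant. Then $P(|\hat k^*_n-k^*|>K)\le\alpha$ throughout $\mathcal P$, whereas $m_b(\mathcal P)\ge c\,n^{1/(2\nu)}/b$.
\item[(b)] Let $D=\lfloor n^{1/(4\nu-1)}\rfloor$ and $\rho^2=\frac12\sqrt{D/n}$. Then $P(|\hat k^*_n-k^*|>K\rho^{-2})\le\alpha$ throughout $\mathcal G$, whereas $m_b(\mathcal G)\ge c\,\rho^{-2}n^{1/(4\nu-1)}/b$.
\end{enumerate}
\end{cor}

These breaks are orthogonal to the leading principal components. This is the situation for which the principle of Aue, Rice and S\"onmez (2018) was formulated.

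\subsection{The price of reduction for structural break detectors}

Let the errors be $N(0,C)$, and consider testing $H_0\colon\delta=0$ against $H_A\colon\|\delta\|\ge\rho$, with $\mu$ and $k^*$ unknown. Let $\rho_b$ be the infimum of those $\rho$ for which some test based on a reduction of size $b$ has worst-case error probabilities that sum to at most $\alpha$. Put
\[
\mathcal T_n(C)=\sum_{j\le n}\lambda_j+\Big(n\sum_{j>n}\lambda_j^2\Big)^{1/2}.
\]

\begin{theorem}\label{th3}
For all $n\ge K$, all $b\ge1$ and all $C$,
\[
n\rho_b^2\asymp\|C\|_{\HS}+\frac{\mathcal T_n(C)}{\sqrt b}.
\]
\end{theorem}

The first term is the boundary without reduction. Reduction is therefore free, up to constants, exactly when $b$ is at least of order $(\mathcal T_n(C)/\|C\|_{\HS})^2$. Since $\mathcal T_n(C)\le2\,\tr\,C$, the loss for a fixed operator is only a constant factor. In this sense dimension reduction harms $L^2$ detection much less than it harms dating.

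\subsection{fPCA based and other reductions}\label{sec:fpca}

The sample covariance operator is unchanged by shuffling. Hence fPCA scores can be computed from the shuffled curves and put back in order afterwards. The same is true of robust, sparse and kernel PCA, of projection pursuit, and of autoencoders trained on the pooled curves.

If $d$ scores per curve are stored with $w$ bits each, then the size is at most $dw$. If standardized scores are instead perturbed by Gaussian noise with standard deviation $\eta$, then \eqref{size} holds with $b=\lceil\frac d2\log(1+\eta^{-2})\rceil$. To see this, take $R=N(0,(1+\eta^2)I)$. So $b$ is of order $d$ at fixed precision, and of order $d\log n$ at polynomial precision. A similarity graph with $dn$ edges also has size $O(d\log n)$.

Some summaries use short-range order. An example is fPCA based on a batch means estimator of the long-run covariance. Suppose that blocks of $h$ consecutive curves are shuffled, where $h$ divides $n$. The Gaussian lower bounds then apply with $(n,C,b)$ replaced by $(n/h,C/h,hb)$ and with time counted in blocks. Indeed, for breaks at block boundaries, the deviations from the block means are independent noise.

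Projections aligned with the CUSUM process, as in Torgovitski (2016) and Wang and Samworth (2018), use the global time order and are not covered. The theorems show that some such use of time is necessary.

\section{Implementation details}\label{sec:imp}

\subsection{The fully functional estimator}

All upper bounds for dating rest on the following estimate, which holds in any separable Hilbert space.

\begin{pro}\label{pro}
Suppose that the errors in \eqref{model} have covariance at most $\Sigma$, that $\delta\ne0$, and that $n\|\delta\|^2\ge K\,\tr\,\Sigma$. Then, with probability at least $1-\alpha$,
\[
|\hat k_n^*-k^*|\le K\bigg(\frac{\langle\Sigma\delta,\delta\rangle}{\|\delta\|^4}+\frac{\|\Sigma\|_{\HS}^2}{n\|\delta\|^4}\bigg).
\]
\end{pro}

\subsection{Transmission of scores}\label{sec:send}

Let $w$ be a finite vector computed from the shuffled curves and a random seed. To \emph{transmit} $w$ means to send the seed together with $w+N$ if $|w|^2\le nb$, and with an overflow symbol otherwise. Here $N$ is an independent standard Gaussian vector.

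Given the seed, let $R$ be the equal mixture of the law of $N$ and the point mass at the overflow symbol. The divergence in \eqref{size} is then at most $\log2+nb/2\le nb$. Hence this is a reduction of size $b$.

\subsection{Reductions for dating}\label{sec:impdate}

Let $Z_i=(\lambda_j^{-1/2}\langle X_{\Pi(i)},e_j\rangle\colon j\in J)$, let a bar denote a sample mean, and let $\kappa$ be a large constant.

\emph{Random projection.} Let $d=\min\{b,D\}$, and let $U$ be a uniform random $d\times D$ matrix with orthonormal rows. Transmit the vectors $\kappa^{-1/2}U(Z_i-\bar Z)$.

\emph{One principal component.} Draw independent standard Gaussian vectors $G_i$. For a small $\epsilon>0$, put $Z_i^+=(Z_i+\epsilon G_i)/\sqrt{1+\epsilon^2}$ and $Z_i^-=Z_i-G_i/\epsilon$. Under $\mathcal G$ these two samples are independent given $\Pi$. Let $u$ be the leading eigenvector of the sample covariance of the $Z_i^+$. Transmit the scores $\kappa^{-1/2}\langle u,Z_i^--\bar Z^-\rangle$.

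In both cases the receiver restores the time order and applies \eqref{ff}.

\subsection{A reduction for detection}\label{sec:imptest}

It suffices to treat $b\le n$, since $\mathcal T_n(C)\le2\sqrt n\|C\|_{\HS}$. Let $P$ be the projection onto $e_1,\ldots,e_n$, and let $P^\perp=I-P$. Put
\[
T=\tr(PC),\qquad\tau^2=\|P^\perp C\|^2_{\HS}+\frac bn\|C\|_{\HS}^2,\qquad\Xi_p=X_{\Pi(2p)}-X_{\Pi(2p-1)}\quad(p\le n/2).
\]
The seed consists of a $b\times n$ matrix $U$ with iid $N(0,1/b)$ entries, acting on the first $n$ coordinates, and of iid Bernoulli$(b/n)$ variables $\eta_{pq}$, $p<q$. Transmit the vectors $U\Xi_p/\sigma_1$ and the numbers $\eta_{pq}\langle P^\perp\Xi_p,P^\perp\Xi_q\rangle/\sigma_2$, where $\sigma_1^2=\kappa T/b$ and $\sigma_2^2=\kappa\tau^2$.

Call $p$ \emph{useful} if $\Pi(2p-1)\le n/4$ and $\Pi(2p)>3n/4$. Let $n'$ be the number of useful indices. From the received values, and summing over useful indices only, form
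\[
A=\frac1{\sqrt{n'}}\sum_p(U\Xi_p+\sigma_1N_p),\qquad B=\sum_{p<q}\eta_{pq}\big(\langle P^\perp\Xi_p,P^\perp\Xi_q\rangle+\sigma_2N_{pq}\big).
\]
Put $\Sigma=2UCU^T+\sigma_1^2I$. Reject $H_0$ if there is an overflow, if $|A|^2-\tr\,\Sigma>K\|\Sigma\|_{\HS}$, or if $B>K\tau\sqrt{nb}$.

\section{Conclusions}\label{sec:con}

The disadvantage of fPCA in dating breaks is shared by every summary of bounded size that ignores time order. Its order is $D/b$, and random projections already do as well as is possible. Exact knowledge of a Gaussian error distribution removes the loss only above a sharp threshold. For detection in $L^2$, the loss is governed by an effective rank of the covariance operator.

The results give orders and not exact constants. The upper bounds are proved for independent errors, and the optimal reductions use $C$. Theorem \ref{th2} requires $D=o(\sqrt n)$, whereas Theorems \ref{th1} and \ref{th3} do not. Whether Theorem \ref{th2} holds for all $D=o(n)$ is left open.

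\appendix
\section{Proofs}

A random variable $F$ is called \emph{$L$-sub-Gaussian} if $\E e^{tF}\le e^{t^2L^2/2}$ for all real $t$. An $L$-Lipschitz function of a standard Gaussian vector has this property after centering. The standard Gaussian laws on $\R^{n\times D}$ and $\R^n$ are denoted by $\gamma$ and $\gamma_n$.

Three standard facts are used. The first is the Donsker--Varadhan formula
\begin{equation}\label{dv}
\log\int e^f\,dQ=\sup_P\Big\{\int f\,dP-\KL(P\|Q)\Big\}.
\end{equation}
The second follows from Chernoff's bound. For iid standard normal $N_j$ and weights $a_j\ge0$ that are not all zero,
\begin{equation}\label{small}
P\Big(\sum a_jN_j^2\le\epsilon\sum a_j\Big)\le\sqrt{e\epsilon}.
\end{equation}
The third concerns a standard Gaussian matrix $G$ with $n+O(1)$ rows and $D$ columns, where $D\to\infty$ and $D/n\to0$. Put $M=(G^TG-nI)/\sqrt{nD}$. By Davidson and Szarek (2001) and the semicircle law of Bai and Yin (1988), for each $t>2$,
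\begin{equation}\label{rmt}
\|M\|_{\op}\le2+o_P(1),\qquad \frac1D\tr(t-M)^{-1}\stackrel P\to S(t)=\frac{t-\sqrt{t^2-4}}2 .
\end{equation}
Note that $S(t)\uparrow1$ as $t\downarrow2$.

In the lower bounds, $Z$ is the $n\times D$ matrix with rows $Z_i$ as in Section \ref{sec:impdate}. The coordinates outside $J$ are always independent $N(0,\lambda_j)$ noise. After they are integrated out, $Y$ is drawn from a kernel given $Z$. By convexity this kernel still satisfies \eqref{size}.

\begin{lemma}\label{lem:dv}
If $F_y(Z)$ is $L$-sub-Gaussian for every $y$, then $\E F_Y(Z)\le L\sqrt{2nb}$.
\end{lemma}

\begin{proof}
The divergence of the law of $(Z,Y)$ from $P_Z\otimes R$ is at most $nb$. So \eqref{dv} gives $t\,\E F_Y(Z)\le nb+t^2L^2/2$. Now optimize over $t>0$.
\end{proof}

\subsection{Upper bounds for dating}

\begin{proof}[Proof of Proposition \ref{pro}]
Write $k=k^*$, $t=|j-k|$ and $W_j=\sum_{i\le j}\varepsilon_i$. Then $S_j=-f_j\delta+N_j$, where $f_j=\min\{j,k\}(n-\max\{j,k\})/n$ and $N_j=W_j-(j/n)W_n$. Hence
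\begin{equation}\label{expand}
\|S_k\|^2-\|S_j\|^2=(f_k^2-f_j^2)\|\delta\|^2-2\langle\delta,f_kN_k-f_jN_j\rangle+\|N_k\|^2-\|N_j\|^2 .
\end{equation}
Since $f_k\ge3n/16$ and $t/4\le f_k-f_j\le t$, the first term is at least $3nt\|\delta\|^2/64$. The second is bounded in modulus by
\[
2t\big(|\langle\delta,N_k\rangle|+|\langle\delta,W_n\rangle|\big)+2n|\langle\delta,W_k-W_j\rangle|.
\]
For the remainder put $A_j=\|W_j\|^2$ and $A_j'=\|W_n-W_j\|^2$. With $u=j/n$, one has $\|N_j\|^2=(1-u)A_j+uA_j'-u(1-u)A_n$. Therefore
\[
\big|\|N_k\|^2-\|N_j\|^2\big|\le|A_k-A_j|+|A_k'-A_j'|+\frac tn(A_k+A_k'+A_n).
\]
Up to sign, the increments of $A_j$ are $\|\varepsilon_i\|^2+2\langle\varepsilon_i,W_{i-1}\rangle$ and those of $A_j'$ are $\|\varepsilon_i\|^2+2\langle\varepsilon_i,W_n-W_i\rangle$. These inner products are martingale differences, in forward and reversed time respectively, with variance at most $n\|\Sigma\|_{\HS}^2$.

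Consider martingale differences $\xi_i$ with variance at most $v$, and sum them over the $t$ indices between $j$ and $k$. Kolmogorov's inequality on the dyadic ranges $2^rm<t\le2^{r+1}m$ gives
\[
P\Big(\sup_{t>m}t^{-1}\Big|\sum\xi_i\Big|>x\Big)\le\frac{Kv}{mx^2}.
\]
The maximal inequality for averages of iid variables gives $P(\sup_tt^{-1}\sum\|\varepsilon_i\|^2>x)\le2\,\tr\,\Sigma/x$. Together with Markov's inequality, these bounds show the following. With probability at least $1-\alpha$, and simultaneously for all $t>m$, the random terms in \eqref{expand} are bounded by
\[
Kt\Big(\sqrt{n\,\tr\,\Sigma}\,\|\delta\|+n\sqrt{\langle\Sigma\delta,\delta\rangle/m}+\tr\,\Sigma+\sqrt{n/m}\,\|\Sigma\|_{\HS}\Big).
\]
Let $m$ be the bound in the proposition, and take the constants in its statement large enough. The last display is then smaller than the first term of \eqref{expand}. So no $j$ with $t>m$ is a maximizer.
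\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{th1} and \ref{th2}]
Let $\theta\in\R^D$ be the vector of standardized coordinates of $\delta$, so that $|\theta|\ge2\rho$.

For the random projection, the transmitted vector has $\E|w|^2\le n(d+\Delta^2)/\kappa\le2nb/\kappa$. So an overflow has probability at most $2/\kappa$. The ratio $|U\theta|^2/|\theta|^2$ is distributed as $\sum_{j\le d}N_j^2/\sum_{j\le D}N_j^2$. By \eqref{small} and Markov's inequality it exceeds $cd/D$ with probability at least $1-\alpha/4$.

Centering does not affect \eqref{ff}. Given $U$, apply Proposition \ref{pro} at level $\alpha/4$ to $\kappa^{-1/2}UZ_i+N_i$, taken in time order. Here $\Sigma=2I_d$, and the squared jump is at least $cd\rho^2/D$. As $n\rho^2\ge KD$, the error is at most $KD/(d\rho^2)$. Taking $b=D$ also bounds $m_\infty$.

For Theorem \ref{th2}(b), consider any sequence of models in $\mathcal G$. The centered scatter matrix of the $Z_i^+$ has the law of $G^TG+yy^T$. Here $G$ is an $(n-2)\times D$ standard Gaussian matrix, and $y$ is an independent Gaussian vector with covariance $I$ and mean $\sqrt{n/(1+\epsilon^2)}\,\Delta\,\theta/|\theta|$. Put $\hat y=y/|y|$ and $\hat\beta=|y|^2/\sqrt{nD}$. Then $u$ is the leading eigenvector of $M+\hat\beta\hat y\hat y^T$. Since $n\Delta^2/D\to\infty$, the angle between $\hat y$ and $\theta$ tends to zero in probability. For small $\epsilon$ there is a $\beta>1$ with $P(\hat\beta\ge\beta)\to1$.

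Choose $t>2$ with $\beta S(t)>1$. By \eqref{rmt} and rotation invariance, $\hat y^T(t-M)^{-1}\hat y\to S(t)$ in probability. Hence $\lambda_{\max}(M+\beta\hat y\hat y^T)>t$ with probability tending to one. The function $H(x)=\lambda_{\max}(M+x\hat y\hat y^T)-\lambda_{\max}(M)$ is convex with $H(0)=0$. So, with probability tending to one,
\[
\langle u,\hat y\rangle^2\ge\frac{H(\hat\beta)}{\hat\beta}\ge\frac{H(\beta)}\beta\ge\frac{t-2}{2\beta}.
\]
Thus $\langle u,\theta\rangle^2\ge c\rho^2$. Given $u$, the variables $\langle u,Z_i^-\rangle$ in time order follow \eqref{model} with error variance $1+\epsilon^{-2}$. Overflow is controlled as before, and Proposition \ref{pro} gives an error of at most $K\rho^{-2}$.
\end{proof}

\subsection{Comparing two break dates}\label{sec:two}

Consider two Gaussian models with the same $\delta$, of standardized norm $3\rho$, whose break dates are $\lfloor n/2\rfloor$ and $\lfloor n/2\rfloor+r$ with $r=\lfloor1/(20\rho^2)\rfloor$. Both lie in $\mathcal G$. Their divergence is $9r\rho^2/2\le9/40$, so their total variation distance is below $1/2$. This proves $m_b\ge m_\infty\ge c\rho^{-2}$ in both theorems. It remains to treat $b\le D$.

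For a small constant $c_1$ to be chosen, put
\begin{equation}\label{q}
q=\frac{c_1D}{nb\rho^2},\qquad(p_1,p_2,p_3)=\Big(\frac{1-q}2,\;q,\;\frac{1-q}2\Big).
\end{equation}
Then $q\le c_1$, and $nq\ge c_1/\rho^2$ is large when $\rho$ is small. Draw multinomial counts $(n_1,n_2,n_3)$ with these probabilities, and cut the time axis into three consecutive segments of these lengths. Under hypothesis $h\in\{0,1\}$ the break date is $k_h$, where $k_0=n_1$ and $k_1=n_1+n_2$.

Let $\ell_i\in\{1,2,3\}$ be the segment containing $\Pi(i)$. The labels $\ell=(\ell_1,\ldots,\ell_n)$ are iid with law $p$. Given $\ell$, the permutation $\Pi$ is independent of $(Z,Y)$ and has the same law under both hypotheses. Every test is therefore equivalent to a function $\varphi(Y,\ell)\in[0,1]$.

In each construction below, with probability at least $7/8$, both models belong to the class and $n_2>nq/2$. If $m_b\le nq/4$, then the test that compares $\hat k$ with $(k_0+k_1)/2$ has $\E_1\varphi-\E_0\varphi\ge1/4$. So the desired bound $m_b>c_1D/(4b\rho^2)$ follows once it is shown that
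\begin{equation}\label{goal}
\E_1\varphi-\E_0\varphi<1/4\qquad\text{for all }\varphi.
\end{equation}

Under either hypothesis the labels may depend strongly on the message. The next lemma shows that only the difference between the two forms of dependence matters.

\begin{lemma}\label{lem:two}
Let $g$ be a law on $\R$. Let $P_0,P_1$ be Markov kernels from $\R$ to $\{1,2,3\}$ with $\int P_h(r|z)\,g(dz)=p_r$, and put $d_r(z)=P_1(r|z)-P_0(r|z)$. Suppose that $P_0(r|z)\ge p_r/2$, that $d_r(z)\ge-p_r/2$, and that $d_r$ is $s_r$-sub-Gaussian under $g$. Put $\eta=\sum_rs_r^2/p_r$. Then, for every $\varphi\colon\{1,2,3\}^n\to[0,1]$, the function
\[
F(z)=\sum_\ell\varphi(\ell)\Big(\prod_iP_1(\ell_i|z_i)-\prod_iP_0(\ell_i|z_i)\Big)
\]
is $\sqrt{2\eta}$-sub-Gaussian under $g^{\otimes n}$.
\end{lemma}

\begin{proof}
Both $Q=2P_0-p$ and $\tilde P=p+2d$ are Markov kernels, and
\[
P_0=\tfrac12(Q+p),\qquad P_1=\tfrac12(Q+\tilde P).
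\]
Expanding the products writes $F$ as an average over the sets of sites at which $Q$ is used. By Jensen's inequality it suffices to treat one such set. Condition on the $z_i$ at those sites, and sum out their labels. What remains is a function of the same form as $F$, on fewer sites, with $(P_0,P_1)$ replaced by $(p,\tilde P)$. Call it $F$ again, and call the number of sites $n$.

Let $\pi$ be any law of $z$, and let $\pi_i$ be the conditional law of $z_i$ given $z_1,\ldots,z_{i-1}$. Draw the labels through $\tilde P$. The conditional law of $\ell_i$ given the earlier labels is then an average of the laws $\pi_i\tilde P$. By \eqref{dv}, $(\int d_r\,d\pi_i)^2\le2s_r^2\KL(\pi_i\|g)$. The chain rule, convexity and the bound $\KL\le\chi^2$ give
\[
\KL(\pi\tilde P^{\otimes n}\|p^{\otimes n})\le\sum_i\E\sum_r\frac4{p_r}\Big(\int d_r\,d\pi_i\Big)^2\le8\eta\,\KL(\pi\|g^{\otimes n}).
\]
Pinsker's inequality yields $|\int F\,d\pi|\le2\sqrt{\eta\,\KL(\pi\|g^{\otimes n})}$ for all $\pi$. By \eqref{dv}, $\log\int e^{tF}dg^{\otimes n}\le\eta t^2$.
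\end{proof}

Write $F_y$ for the function that the lemma produces from $\varphi(y,\cdot)$.

\subsection{Lower bound in Theorem \ref{th1}}

Let $a=3\rho$. Let $\epsilon$ have density $f(z)=e^{-2|z|}$, which has variance $1/2$. Let $\xi_0$ and $\xi_1$ be Bernoulli variables with means $(1+q)/2$ and $(1-q)/2$, all three variables being independent. Let $g$ be the density of $\epsilon+a\xi_0+a\xi_1$.

Choose $j^*$ uniformly from $J$. Under hypothesis $h$, the standardized coordinates of $X_i$ are independent. Those with $j\neq j^*$ have density $g$, and coordinate $j^*$ is distributed as
\[
\epsilon+a\xi_{1-h}+a\,1\{i>k_h\}.
\]
After the means are absorbed into $\mu$, this is a model \eqref{model} with $\delta=a\lambda_{j^*}^{1/2}e_{j^*}$. Its standardized error variances are at most $1/2+a^2/2\le1$. It belongs to $\mathcal P$ whenever $n/4\le k_h\le3n/4$.

The indicators $1\{\Pi(i)>k_h\}$ are iid copies of $\xi_h$. So, under both hypotheses, $Z$ has iid entries with density $g$ and is independent of $j^*$. Given $(Z,j^*)$, the labels are independent with laws $P_h(\cdot|Z_{ij^*})$. Here $P_h(r|z)=p_rg_{h,r}(z)/g(z)$, where $g_{h,r}$ is the density of coordinate $j^*$ on segment $r$.

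All of these densities are mixtures of $f_m=f(\cdot-ma)$, $m=0,1,2$, whose ratios lie between $e^{-4a}$ and $e^{4a}$. Hence $P_h(r|z)=p_r(1+O(a))$ uniformly in $z$. In particular $|d_2|\le Kqa$. Direct computation gives
\[
g_{1,1}-g_{0,1}=q(f_1-f_0),\qquad g_{1,3}-g_{0,3}=q(f_2-f_1),
\]
so $|d_1|,|d_3|\le Kqa$ as well. By Hoeffding's lemma, Lemma \ref{lem:two} applies for small $a$, with $\eta\le Kqa^2$.

Let $Z_{\cdot j}$ be the columns of $Z$. They are independent, so $\sum_jF_y(Z_{\cdot j})$ is $\sqrt{2\eta D}$-sub-Gaussian. Since $j^*$ is independent of $(Z,Y)$, Lemma \ref{lem:dv} gives
\[
\E_1\varphi-\E_0\varphi=\frac1D\,\E\sum_{j\in J}F_Y(Z_{\cdot j})\le2\sqrt{\eta nb/D}\le K\sqrt{c_1}.
\]
Choosing $c_1$ small proves \eqref{goal}.\qed

\subsection{Lower bound in Theorem \ref{th2}}

With Gaussian errors the direction of the break is no longer independent of the shuffled sample. The following lemma shows that the dependence is of no use below the threshold.

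\begin{lemma}\label{lem:hidden}
Let $D\to\infty$, $D/n\to0$ and $\limsup\sigma^2\sqrt{n/D}<1$. Let $v$ be uniform on the unit sphere of $\R^D$. Given $v$, let the rows of $Z$ be iid $N(0,I+\sigma^2vv^T)$. Let each $F_y\colon\R^n\to[-1,1]$ be $L$-sub-Gaussian under $g^{\otimes n}$, where $g=N(0,1+\sigma^2)$. Then
\[
\E F_Y(Zv)\le KL\sqrt{nb/D+n\sigma^4}+o(1),
\]
where $K$ depends only on the limit superior.
\end{lemma}

\begin{proof}
\emph{Step 1: the spectrum of $Z$.} Let $v'$ be an independent copy of $v$. The density of $Z$ with respect to $\gamma$ has second moment
\[
\E\big(1-\sigma^4\langle v,v'\rangle^2\big)^{-n/2}\le\E\exp\Big(\frac{n\sigma^4\langle v,v'\rangle^2}{2(1-\sigma^4)}\Big)\le\Big(1-\frac{n\sigma^4}{D(1-\sigma^4)}\Big)^{-1/2},
\]
because $\langle v,v'\rangle$ is $D^{-1/2}$-sub-Gaussian. This is bounded. So \eqref{rmt} also holds for $M=(Z^TZ-nI)/\sqrt{nD}$.

Put $\beta=\sigma^2\sqrt{n/D}/(1+\sigma^2)$. Fix $\beta_0<1$ with $\beta\le\beta_0$ for large $n$, and fix $t_0\in(2,3)$ with $S(t_0)>\beta_0$. With probability tending to one,
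\[
\|M\|_{\op}\le(2+t_0)/2\qquad\text{and}\qquad D^{-1}\tr(t_0-M)^{-1}>\beta_0.
\]
On this event the equation $D^{-1}\tr(z-\beta M)^{-1}=1$ has a root $z>\beta t_0$. The eigenvalues of $\Gamma=z-\beta M$ have harmonic mean one and range at most $5\beta$. They are also at least $\beta(t_0-2)/2$. Hence they lie in $[\tau,6]$, where $\tau>0$ depends only on $\beta_0$.

\emph{Step 2: the posterior of $v$.} Given $Z$, the vector $v$ has density proportional to $\exp(-Dv^T\Gamma v/2)$ on the sphere. Fix a unit vector $u$, and put $\Gamma'=\Gamma-\tau uu^T/2$. Let $f$ and $f'$ be the densities of the squared norms of $N(0,(D\Gamma)^{-1})$ and $N(0,(D\Gamma')^{-1})$ vectors. Polar coordinates give
\[
\E\big[e^{\tau D\langle u,v\rangle^2/4}\,\big|\,Z\big]=\Big(\frac{\det\Gamma}{\det\Gamma'}\Big)^{1/2}\frac{f'(1)}{f(1)},
\]
and the first factor is at most $\sqrt2$.

Both squared norms are sums of $D$ independent $\chi^2_1$ variables with weights of exact order $1/D$. After standardization, their characteristic functions tend to the normal one. They are dominated by $(1+ct^2/D)^{-D/4}\le(1+ct^2/4)^{-1}$. By Fourier inversion the standardized densities converge uniformly to the normal density, uniformly over such weights. The first sum has mean one, so $f(1)\ge c\sqrt D$, while $f'(1)\le K\sqrt D$. The conditional expectation above is therefore at most $K$.

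Let $v_1,\ldots,v_D$ be iid draws from the posterior, independent of $Y$ given $Z$. On the event of Step 1, for each unit vector $u$,
\[
P\Big(\sum_j\langle u,v_j\rangle^2>\kappa/2\,\Big|\,Z\Big)\le K^De^{-\tau\kappa D/8}.
\]
Take a union bound over a $1/4$-net of the sphere with at most $9^D$ points. For a large constant $\kappa\ge1$, it shows that $E=\{\sum_jv_jv_j^T\le\kappa I\}$ has probability tending to one.

\emph{Step 3: averaging over the draws.} Each $(Z,Y,v_j)$ has the law of $(Z,Y,v)$. So, with $\Phi=1_E\sum_jF_Y(Zv_j)$,
\[
\E F_Y(Zv)\le\E\Phi/D+o(1).
\]
Let $Q$ be the product of $\gamma$, of $D$ uniform laws on the sphere, and of $R$. With $I(v;Z)$ denoting mutual information, the divergence of the law of $(Z,v_1,\ldots,v_D,Y)$ from $Q$ is at most
\[
\KL(P_Z\|\gamma)+D\,I(v;Z)+nb\le D\,\E\,\KL(P_{Z|v}\|\gamma)+nb\le Dn\sigma^4/4+nb.
\]

The geometric Brascamp--Lieb inequality (Ball, 1989; Barthe, 1998) implies that, on $E$ and for all $f_j\ge0$,
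\[
\int\prod_jf_j(Zv_j)\,d\gamma(Z)\le\prod_j\Big(\int f_j^\kappa\,d\gamma_n\Big)^{1/\kappa}.
\]
To obtain this form, give the projections $Z\mapsto Zv_jv_j^T$ weight $1/\kappa$. Complete them to a decomposition of the identity using the eigenvectors of $I-\kappa^{-1}\sum_jv_jv_j^T$, and assign the constant function one to the added projections.

Next, $\int(d\gamma_1/dg)^2dg=(1+\sigma^2)/\sqrt{1+2\sigma^2}\le e^{\sigma^4/2}$. So the Cauchy--Schwarz inequality gives
\[
\int e^{\kappa tF_y}d\gamma_n\le\exp(\kappa^2t^2L^2+n\sigma^4/4).
\]
Thus $\log\E_Qe^{t\Phi}\le D(\kappa t^2L^2+n\sigma^4/4)$. By \eqref{dv},
\[
t\,\E\Phi/D\le nb/D+n\sigma^4/2+\kappa t^2L^2 .
\]
Optimizing over $t>0$ completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th2}(a)]
Let $\sigma=(1+\epsilon)\rho$, with $\epsilon\in(0,1)$ so small that $\limsup\sigma^2\sqrt{n/D}<1$. In \eqref{q}, $q\to0$ and $nq\to\infty$. Put $a=2\sigma/\sqrt{1-q^2}$, and draw $v$ uniformly from the sphere. Under hypothesis $h$, let the standardized mean on segment $r$ be $m_{h,r}v$, where
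\[
(m_{0,1},m_{0,2},m_{0,3})=\tfrac a2(-1-q,\,1-q,\,1-q),\qquad(m_{1,1},m_{1,2},m_{1,3})=\tfrac a2(-1+q,\,-1+q,\,1+q).
\]
Both models have $\Delta=\sigma(1+o_P(1))$, so they belong to $\mathcal G$ with probability tending to one.

Given $v$, the components of the $Z_i$ orthogonal to $v$ are independent standard Gaussian noise. The pairs $(\langle Z_i,v\rangle,\ell_i)$ are iid with density $g_h(z)P_h^*(r|z)$. Here $g_h$ is the mixture $\sum_rp_rN(m_{h,r},1)$, and $P_h^*(r|z)$ is proportional to $w_{h,r}(z)=p_r\exp(m_{h,r}z-m_{h,r}^2/2)$. These laws are first modified so that Lemma \ref{lem:two} applies.

Let $g=N(0,1+\sigma^2)$. Both $g_h$ and $g$ are Gaussian location mixtures. Their mixing laws have mean zero and variance $\sigma^2$. The third moments differ by $O(q\sigma^3)$, and the $j$th moments by at most $(2\sigma)^j+\sigma^j\sqrt{j!}$. By the Hermite expansion, $\int(g_h-g)^2/\gamma_1$ equals the sum over $j$ of the squared differences of $j$th moments divided by $j!$. As $g\ge\gamma_1/2$,
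\[
n\chi^2(g_h\|g)\le Kn(q^2\sigma^6+\sigma^8)\le KD^2/n\to0 .
\]

Let $\bar z$ be $z$ clipped to $[-c_2/\sigma,c_2/\sigma]$. Choose the constant $c_2$ so small that $P_h^*(r|\bar z)/p_r\in[0.9,1.1]$. Since $\sigma^2\le n^{-1/4}$, clipping occurs with probability $O(\exp(-cn^{1/4}))$. Define
\[
P_h(r|z)=P_h^*(r|\bar z)+e_{h,r},\qquad e_{h,r}=p_r-\int P_h^*(r|\bar z)\,g(dz).
\]
Because $\int P_h^*(r|z)g_h(dz)=p_r\ge1/n$, the last two estimates give $e_{h,r}=p_r\,o(n^{-1/2})$. So $P_h$ is a Markov kernel, and the squared Hellinger distance between $g_hP_h^*$ and $gP_h$ is $o(1/n)$. Replacing $g_hP_h^*$ by $gP_h$ therefore changes $\E_h\varphi$ by $o(1)$. After this replacement, $(v,Z)$ has the law in Lemma \ref{lem:hidden} under both hypotheses.

Now $m_{1,r}-m_{0,r}=aq$ for $r=1,3$, and $p_2=q$. On the clipping interval this gives, for all $r$,
\[
|w_{1,r}-w_{0,r}|\le Kq,\qquad|w_{1,r}'-w_{0,r}'|\le Kq\sigma,\qquad w_{h,r}\le K,\qquad|w_{h,r}'|\le K\sigma,
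\]
and $\sum_rw_{h,r}\ge1/2$. By the quotient rule, each $d_r$ is $Kq\sigma$-Lipschitz. It has mean zero under $g$, so it is $Kq\sigma$-sub-Gaussian. Hence Lemma \ref{lem:two} applies with $\eta\le Kq\sigma^2$.

Finally, $n\sigma^4\le D\le nb/D$ for large $n$. So Lemma \ref{lem:hidden} yields
\[
\E_1\varphi-\E_0\varphi=\E F_Y(Zv)+o(1)\le K\sqrt{q\sigma^2nb/D}+o(1)\le K\sqrt{c_1}+o(1).
\]
Choosing $c_1$ small proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The lower bounds are instances of Theorems \ref{th1} and \ref{th2}. In both cases
\[
\|\delta\|^2\asymp D^{-\nu}\rho^2,\qquad\langle C\delta,\delta\rangle\le KD^{-\nu}\|\delta\|^2,\qquad D^{2\nu}\le Kn\rho^2.
\]
Hence $n\|\delta\|^2\ge cD^\nu\to\infty$, and both terms in Proposition \ref{pro}, with $\Sigma=C$, are $O(\rho^{-2})$.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}

For a symmetric $n\times n$ matrix $Q$, let $\pi_Q$ be the law on $\{-1,1\}^n$ proportional to $\exp(x^TQx/2)$.

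\begin{lemma}\label{lem:ising}
For any $\varphi\colon\{-1,1\}^n\to[0,1]$, the map $Q\mapsto\int\varphi\,d\pi_Q$ is $1$-Lipschitz in Hilbert--Schmidt norm on $\{\|Q\|_{\op}\le1/4\}$.
\end{lemma}

\begin{proof}
The derivative in a symmetric direction $A$ is $\frac12\mathrm{Cov}(\varphi,x^TAx)$, and $\mathrm{Var}\,\varphi\le1/4$. So it suffices to show that $\mathrm{Var}(x^TAx)\le16\|A\|_{\HS}^2$. One may assume that $A$ has zero diagonal. After adding $I/4$, one may also assume that $0\le Q\le I/2$.

Introduce $\xi\in\R^n$ with joint density proportional to $\exp(-|\xi|^2/2+\langle y,x\rangle)$, where $y=Q^{1/2}\xi$. The marginal of $x$ is $\pi_Q$. Given $\xi$, the $x_i$ are independent with means $t_i=\tanh y_i$. The negative log density of $\xi$ has Hessian at least $I-Q\ge I/2$. The Poincar\'e inequality for strongly log-concave laws therefore gives $\mathrm{Var}\,f(y)\le\E|\nabla f(y)|^2$.

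Since $\E x=0$, conditioning on $\xi$ shows that $\E\langle u,x\rangle^2\le2|u|^2$ for all $u$. By the Efron--Stein inequality, $\E\,\mathrm{Var}(x^TAx|\xi)\le4\E|Ax|^2$. Moreover, $\E[x^TAx|\xi]=t^TAt$ has variance at most $4\E|At|^2\le4\E|Ax|^2$. The total is at most $8\E|Ax|^2\le16\|A\|_{\HS}^2$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Fix $s_1,\ldots,s_D\in[0,1/2]$, where $\lambda_D>0$, and take $J=\{1,\ldots,D\}$. Put
\[
\omega^2=\max_js_j^2+\frac1n\sum_js_j^2.
\]
Under the alternative, draw $k^*$ from Binomial$(n,1/2)$ and, independently, draw independent $\theta_j\sim N(0,s_j/n)$. Set $\delta=2\sum_j\lambda_j^{1/2}\theta_je_j$ and $\mu=-\delta/2$. Under the null hypothesis let $\mu=\delta=0$, and draw $k^*$ in the same way.

By \eqref{small}, with probability at least $3/4$ under the alternative, $k^*\in[n/4,3n/4]$ and $n\|\delta\|^2\ge c\sum_j\lambda_js_j$. It follows that
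\begin{equation}\label{suff}
n\rho_b^2\ge c\sum_j\lambda_js_j\qquad\text{whenever }\E_1\varphi-\E_0\varphi<1/2\text{ for all reductions and tests.}
\end{equation}

Let $x_i=1$ if $\Pi(i)>k^*$, and $x_i=-1$ otherwise. Then $x$ is uniform on $\{-1,1\}^n$, and tests reduce to functions $\varphi(Y,x)$. Under the alternative $Z=x\theta^T+G$, with $G$ standard Gaussian. Given $x$, the density of $Z$ relative to $\gamma$ is
\[
L_x=\prod_j(1+s_j)^{-1/2}\exp\big(w_j\langle x,Z_{\cdot j}\rangle^2/2\big),\qquad w_j=\frac{s_j}{n(1+s_j)}.
\]
With $r=\langle x,x'\rangle/n$,
\begin{equation}\label{second}
\int L_xL_{x'}\,d\gamma=\prod_j(1-s_j^2r^2)^{-1/2}\le\exp\Big(r^2\sum_js_j^2\Big).
\end{equation}
Take $x=x'$ and $s_j=c\lambda_j/\|C\|_{\HS}$, with $D$ large or equal to the rank of $C$. Then \eqref{second} shows that even the full data cannot separate the hypotheses. So \eqref{suff} gives $n\rho_b^2\ge c\|C\|_{\HS}$.

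For the second term, let $\omega$ be small. For independent $x$ and $x'$, the variable $r$ is $n^{-1/2}$-sub-Gaussian. Averaging \eqref{second} shows that the law $\bar P$ of $Z$ under the alternative has $\chi^2(\bar P\|\gamma)\le(1-2\omega^2)^{-1/2}-1\le2\omega^2$. Hence $\bar P$ is within $\omega$ of $\gamma$ in total variation.

The posterior of $x$ is $\pi_{Q(Z)}$, where $Q(Z)=ZWZ^T-(\tr\,W)I$ and $W=\mathrm{diag}(w_j)$. For iid standard normal $N_j$ and $a_j\ge0$, Laurent and Massart (2000) give
\[
P\Big(\Big|\sum a_j(N_j^2-1)\Big|>2\Big(t\sum a_j^2\Big)^{1/2}+2t\max a_j\Big)\le2e^{-t}.
\]
Apply this with $t=4n$, for $a_j=w_j$ and for $a_j=w_j^2$, over a $1/4$-net of the unit sphere of $\R^n$. It shows that
\[
E=\big\{\|Q(Z)\|_{\op}\le K\omega,\ \|ZW\|_{\op}\le K\omega/\sqrt n\big\}
\]
satisfies $\gamma(E^c)\le4e^{-n}$.

Put $F_y(Z)=\int\varphi(y,x)\,d\pi_{Q(Z)}(x)$ and $\bar\varphi(y)=2^{-n}\sum_x\varphi(y,x)$. Then
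\[
\E_1\varphi=\E_1F_Y(Z),\qquad\int F_y\,d\bar P=\bar\varphi(y),\qquad\E_0\varphi=\E_0\bar\varphi(Y).
\]
Note that $Q(Z)-Q(Z')=(Z-Z')WZ^T+Z'W(Z-Z')^T$. So Lemma \ref{lem:ising} shows that $F_y$ is $K\omega/\sqrt n$-Lipschitz on $E$. Extend it from $E$ to a $[0,1]$-valued function $\tilde F_y$ with the same Lipschitz constant. Now replace $\bar P$ by $\gamma$ and $F_y$ by $\tilde F_y$, twice each, and apply Lemma \ref{lem:dv}:
\[
\E_1\varphi-\E_0\varphi\le\E_0\Big[\tilde F_Y(Z)-\int\tilde F_Y\,d\gamma\Big]+2\omega+8e^{-n}\le K\omega\sqrt b+8e^{-n}.
\]

It remains to choose $s_j=ct_j/\sqrt b$ with $0\le t_j\le1$ and $\sum_jt_j^2\le2n$, which makes $\omega\sqrt b$ small. Let $t_j=1$ for $j\le n$, and put $\Lambda^2=\sum_{j>n}\lambda_j^2$. If $0<\sqrt n\lambda_{n+1}\le\Lambda$, let $t_j=\sqrt n\lambda_j/\Lambda$ for $j>n$. Otherwise let $t_j=0$ for $j>n$; in that case $\sqrt n\Lambda\le n\lambda_{n+1}\le\sum_{j\le n}\lambda_j$. In both cases $\sum_j\lambda_jt_j\ge\mathcal T_n(C)/2$. Truncating at a suitable $D$ and using \eqref{suff} gives $n\rho_b^2\ge c\,\mathcal T_n(C)/\sqrt b$.
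\end{proof}

\begin{proof}[Proof of the upper bound]
Use the test of Section \ref{sec:imptest}. Below, ``with high probability'' means with probability at least $1-\alpha/10$.

Under $H_0$ the transmitted vector has $\E|w|^2\le2nb/\kappa$, so there is no overflow with high probability. Under $H_A$ an overflow leads to rejection. It therefore suffices to analyze $A$ and $B$ as if no overflow occurred. The number $n'$ has mean $n/32+O(1)$ and variance $O(n)$, so $n'\ge n/40$ with high probability. Given $\Pi$, the useful $\Xi_p$ are iid $N(\delta,2C)$.

Given also $U$, the vector $A$ is $N(\sqrt{n'}U\delta,\Sigma)$. Hence $|A|^2-\tr\,\Sigma$ has mean $n'|U\delta|^2$ and variance at most $2\|\Sigma\|_{\HS}^2+4n'|U\delta|^2\|\Sigma\|_{\HS}$. Direct computation gives
\[
\E\|UCU^T\|_{\HS}^2=T^2/b+(1+1/b)\|PC\|_{\HS}^2.
\]
So, with high probability, $\|\Sigma\|_{\HS}\le K(\|C\|_{\HS}+T/\sqrt b)$. By \eqref{small}, $|U\delta|^2\ge c\|P\delta\|^2$ with high probability. By Chebyshev's inequality, the rule based on $A$ has small size, and it has high power once $n\|P\delta\|^2\ge K(\|C\|_{\HS}+T/\sqrt b)$.

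Let $r=\|P^\perp\delta\|$. Given $\Pi$, the statistic $B$ has mean $(b/n)\binom{n'}2r^2\ge cnbr^2$, and mean zero under $H_0$. Each summand has second moment at most $K(b/n)(r^4+\lambda_1r^2+\tau^2)$. Two summands that share one index have covariance at most $2(b/n)^2\lambda_1r^2$, and all other pairs are independent. Thus
\[
\mathrm{Var}\,B\le K\big\{nb(r^4+\tau^2)+nb^2\lambda_1r^2\big\}.
\]
Note that $\tau\sqrt{n/b}\ge\lambda_1$. So the rule based on $B$ has small size, and it has high power once $nr^2\ge K\tau\sqrt{n/b}$.

Finally, $\tau\sqrt{n/b}\le\|C\|_{\HS}+\sqrt{n/b}\,\|P^\perp C\|_{\HS}$, and $\|\delta\|^2=\|P\delta\|^2+r^2$. One of the two power conditions therefore holds whenever $n\|\delta\|^2\ge K(\|C\|_{\HS}+\mathcal T_n(C)/\sqrt b)$.
\end{proof}

\section*{References}
\small
\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Acharya, J., Canonne, C. L. and Tyagi, H. (2020). Distributed signal detection under communication constraints. \emph{Proc. COLT}.

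Aston, J. A. D. and Kirch, C. (2012). Detecting and estimating changes in dependent functional data. \emph{J. Multivariate Anal.} 109.

Aston, J. A. D. and Kirch, C. (2018). High dimensional efficiency with applications to change point tests. \emph{Electron. J. Stat.} 12; arXiv:1409.1771.

Aue, A., Gabrys, R., Horv\'ath, L. and Kokoszka, P. (2009). Estimation of a change-point in the mean function of functional data. \emph{J. Multivariate Anal.} 100.

Aue, A., Rice, G. and S\"onmez, O. (2018). Detecting and dating structural breaks in functional data without dimension reduction. \emph{J. R. Stat. Soc. B} 80; arXiv:1511.04020.

Bai, Z. D. and Yin, Y. Q. (1988). Convergence to the semicircle law. \emph{Ann. Probab.} 16.

Baik, J., Ben Arous, G. and P\'ech\'e, S. (2005). Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} 33.

Ball, K. (1989). Volumes of sections of cubes and related problems. \emph{Lecture Notes in Math.} 1376.

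Barthe, F. (1998). On a reverse form of the Brascamp--Lieb inequality. \emph{Invent. Math.} 134.

Bauerschmidt, R. and Bodineau, T. (2019). A very simple proof of the LSI for high temperature spin systems. \emph{J. Funct. Anal.} 276.

Berkes, I., Gabrys, R., Horv\'ath, L. and Kokoszka, P. (2009). Detecting changes in the mean of functional observations. \emph{J. R. Stat. Soc. B} 71.

Chen, H. and Zhang, N. (2015). Graph-based change-point detection. \emph{Ann. Statist.} 43.

Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. \emph{Handbook of the Geometry of Banach Spaces} I.

Hadar, U., Liu, J., Polyanskiy, Y. and Shayevitz, O. (2019). Communication complexity of estimating correlations. \emph{Proc. STOC}; arXiv:1901.09100.

Kirch, C., Rano\v sov\'a, H. and Wendler, M. (2026). Fully functional weighted testing for abrupt and gradual location changes in functional time series. arXiv:2601.16058.

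Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.} 28.

Liu, H., Gao, C. and Samworth, R. J. (2021). Minimax rates in sparse, high-dimensional change point detection. \emph{Ann. Statist.} 49.

OpenAI (2026). Posterior replicas and conditional information in Gaussian regression. Preprint, github.com/openai/math.

Russo, D. and Zou, J. (2016). Controlling bias in adaptive data analysis using information theory. \emph{Proc. AISTATS}.

Shamir, O. (2014). Fundamental limits of online and distributed algorithms for statistical learning and estimation. \emph{Proc. NIPS}.

Sharipov, O., Tewes, J. and Wendler, M. (2016). Sequential block bootstrap in a Hilbert space with application to change point analysis. \emph{Canad. J. Statist.} 44.

Szab\'o, B., Vuursteen, L. and van Zanten, H. (2023). Optimal high-dimensional and nonparametric distributed testing under communication constraints. \emph{Ann. Statist.} 51; arXiv:2202.00968.

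Torgovitski, L. (2016). Detecting changes in Hilbert space data based on ``repeated'' and change-aligned principal components. Preprint.

Verzelen, N., Fromont, M., Lerasle, M. and Reynaud-Bouret, P. (2023). Optimal change-point detection and localization. \emph{Ann. Statist.} 51.

Wang, T. and Samworth, R. J. (2018). High dimensional change point estimation via sparse projection. \emph{J. R. Stat. Soc. B} 80.

Xu, A. and Raginsky, M. (2017). Information-theoretic analysis of generalization capability of learning algorithms. \emph{Proc. NIPS}.

Xu, Y. and Rho, Y. (2026). Change point analysis of high-dimensional data using random projections. arXiv:2602.19988.

\end{document}
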